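\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Necessary and sufficient condition for a causal completion of the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which effective theories based on the derivative expansion are the low-energy part of a causal and stable theory with finitely many derivatives.
Causality is known to require $\im\omega(k)\le|\im k|$ for the poles of the retarded Green function.
We prove that this inequality, imposed only for complex momenta below the cutoff, is also sufficient: the poles and residues can then be reproduced to any accuracy by a causal rational Green function.
If the inequality is strict for $k\neq0$, any finite order of the expansion is reproduced exactly.
We obtain three consequences:
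(i) theories with finitely many derivatives fill the interior of the region of transport coefficients allowed by the inequality,
(ii) the bound $DR_c\le16/(3\pi)$ on the diffusion constant, with $R_c$ the radius of convergence, is optimal even under charge conservation and spectral positivity, and
(iii) the optimal bound on the sound attenuation $\Gamma R_c$ vanishes as $(4/\pi)(1-c_s)\ln[1/(1-c_s)]$ when the sound speed $c_s$ approaches the speed of light.
\end{abstract}

\maketitle

\section{Introduction}
Low-energy effective theories, such as hydrodynamics, are organized as expansions in derivatives.
In a relativistic system the retarded Green function has to vanish outside the light cone, but a truncated expansion often fails to have this property.

Minami and Hidaka~\cite{MH} studied this problem for a rational Green function $Q(\omega,k)/P(\omega,k)$.
They gave three conditions for causality: the front velocity is subluminal, $\im\omega(k)/k$ is bounded at large $k$, and the coefficient of the highest power of $\omega$ in $P$ is constant.
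Hoult and Kovtun~\cite{HK} later gave a sharper version of these conditions.
Such criteria concern $k\to\infty$, where the expansion does not apply.
For example, the diffusion equation fails them, while the telegraph equation $(\tau\partial_t^2+\partial_t-D\nabla^2)n=0$ with $\tau>D$ passes them and has the same diffusion constant.
They therefore test a particular truncation, and do not tell us which low-energy data are compatible with causality.

A condition at finite momentum was found by Heller, Serantes, Spali\'nski and Withers~\cite{HSSW1,HSSW2}.
A causal Green function is analytic in the tube $T=\{\im\omega>|\im k|\}$, so that its poles obey
\begin{equation}
\im\omega(k)\le|\im k|,\label{eq:ineq}
\end{equation}
which also expresses stability in all Lorentz frames~\cite{G23}.
Let a mode $\omega=\sum_{j\ge1}c_jk^j$ have radius of convergence $R_c$.
Then Eq.~(\ref{eq:ineq}) in the disk $|k|<R_c$ confines the numbers $R_c^{j-1}c_j$ to a convex region, the hydrohedron.
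For diffusion, $\omega=-iDk^2+\cdots$, and sound, $\omega=c_sk-i\Gamma k^2/2+\cdots$, Ref.~\cite{HSSW2} gives
\begin{equation}
DR_c\le\frac{16}{3\pi},\qquad \Gamma R_c\le\frac{32}{3\pi}-\pi c_s^2.\label{eq:old}
\end{equation}

There is good reason to suspect that Eq.~(\ref{eq:ineq}) in a disk is not the whole constraint.
A dissipative mode needs partner modes to be causal~\cite{GDN}, and all of them must avoid $T$ at all momenta.
The dispersion relations saturating the moment bounds of Ref.~\cite{HSSW2} do enter $T$, and that work raised the possibility that the global structure of $\omega(k)$ reduces the allowed region.

Several recent works address the converse problem.
Brants~\cite{Brants} realized any analytic, dissipative and subluminal hydrodynamic mode in a causal, generally nonrational Green function, for real $k$ in some neighborhood of zero.
Gavassino~\cite{G26a} embedded acausal dispersion relations in a causal model, again for real $k$.
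These constructions do not control a prescribed complex disk.
Serantes~\cite{Serantes} used a theorem of Knese~\cite{Knese} to identify the polynomials without zeros in $T$ with the determinants of dissipative symmetric-hyperbolic systems.
Extending Ref.~\cite{G26b}, he derived bounds that involve the nonhydrodynamic spectrum as additional input.
The result closest to ours is due to Pajer and Salehian~\cite{PS}, who built on Ref.~\cite{CMM}.
For nondissipative modes they found the sharp bound on each single Taylor coefficient, and constructed causal rational Green functions approaching it.

Here we prove the converse for an arbitrary finite set of low-energy modes, which may be dissipative or gapped and may have branch points.
As in Ref.~\cite{MH}, we neglect fluctuations.
We take an effective theory with a finite cutoff $R$ to be given by
\begin{equation}
G_0(\omega,k)=\frac{Q_0(\omega,k)}{P_0(\omega,k)},\qquad P_0=\prod_{j=1}^n\bigl(\omega-\omega_j(k)\bigr),\label{eq:G0}
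\end{equation}
where $P_0$ and $Q_0$ are polynomials in $\omega$, $\deg_\omega Q_0<n$, and their coefficients are holomorphic in $|k|<R$.
Reality in coordinate space is imposed by requiring that $P_0$ and $Q_0$ satisfy $\overline{F(-\bar\omega,-\bar k)}=(-1)^nF(\omega,k)$.
We call the theory isotropic if $P_0$ and $Q_0$ are even in $k$, and then $k^2=\bm k\cdot\bm k$ in any dimension.
Otherwise we regard it as a theory in one space dimension.

A \emph{causal rational Green function} is a ratio $G=Q/P$ of polynomials in $\omega$ and $k$, real in coordinate space, such that $P$ is monic in $\omega$, $\deg_\omega Q<\deg_\omega P$, and $P\neq0$ in $T$.
It is the transform of a tempered distribution supported in the forward light cone.
Let $0<r<R$ and $\epsilon,\Lambda>0$, and let $N\ge0$ be an integer.
We call $G$ a \emph{completion} of $G_0$ with parameters $(r,N,\epsilon,\Lambda)$ if it is isotropic whenever $G_0$ is, and if
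\begin{equation}
P=\tilde PU,\qquad G=\frac{\tilde Q}{\tilde P}+\frac{Q_U}{U}\qquad\text{for } |k|\le r.\label{eq:split}
\end{equation}
Here the two fractions are proper in $\omega$ with coefficients holomorphic near $|k|\le r$, $\tilde P$ is monic of degree $n$, and we require the following.
\begin{itemize}
\item $\tilde P$ and $U$ have no common root for any complex $|k|\le r$.
\item The coefficients of $\tilde P-P_0$, $\tilde Q-Q_0$ and $Q_U$ are at most $\epsilon|k/r|^N$ in modulus for $|k|\le r$.
\item All roots of $U(\omega,0)$ have $\im\omega<-\Lambda$.
\end{itemize}
Thus the added modes do not collide with the original ones in the disk, and they decay fast at $k=0$.
Our main result consists of two statements.

\medskip
\noindent\textbf{(A)} \emph{Suppose that}
\begin{equation}
\im\omega_j(k)<|\im k|\quad\text{\emph{for all $j$ and all complex $k$ with }}0<|k|\le r.\label{eq:strict}
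\end{equation}
\emph{Then a completion exists for every $N$, $\epsilon$ and $\Lambda$. It can be chosen so that all its modes obey Eq.~(\ref{eq:ineq}) strictly for all $k\neq0$.}

\medskip
\noindent\textbf{(B)} \emph{Completions with $N=0$ exist for all $r<R$, $\epsilon$ and $\Lambda$ if and only if}
\begin{equation}
\im\omega_j(k)\le|\im k|\quad\text{\emph{for all $j$ and all complex $k$ with }}|k|<R.\label{eq:main}
\end{equation}

\medskip
No condition above the cutoff is needed.
It follows that the hydrohedron, defined by Eq.~(\ref{eq:ineq}) in the disk, cannot be reduced by demanding causality at all momenta and equations of finite order.
We show that the first bound in Eq.~(\ref{eq:old}) is optimal, although the telegraph equation reaches only $DR_c=1/2$.
The second is not.
It tends to about $0.25$ as $c_s\to1$, whereas we find that the supremum over isotropic causal rational Green functions with sound speed $c_s$ is
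\begin{equation}
\sup\,\Gamma R_c=\Bigl(\frac4\pi+o(1)\Bigr)(1-c_s)\ln\frac1{1-c_s},\qquad c_s\to1.\label{eq:sound}
\end{equation}

We prove (A) and (B) in Sec.~\ref{sec:proof} and derive the results on transport in Sec.~\ref{sec:bounds}.
Section~\ref{sec:summary} collects the conclusions and the remaining problems.

\section{Derivation of the condition for a causal completion}\label{sec:proof}
Let us first check that $P\ne0$ in $T$ gives the support property in any dimension.
If $k^2=\bm k\cdot\bm k$ for a complex vector $\bm k$, then $2(\im k)^2=|k^2|-\re k^2\le2|\im\bm k|^2$.
Factorizing $P$ in $\omega$, we find
\begin{equation}
|P|\ge(\im\omega-|\im\bm k|)^{\deg_\omega P}\qquad\text{for }\im\omega>|\im\bm k|.
\end{equation}
Hence $Q/P$ is holomorphic in the forward tube, with at most power growth at infinity and toward the boundary.
Such a function is the Fourier--Laplace transform of a tempered distribution supported in the closed forward cone~\cite{Vladimirov}.

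Statement (B) follows from (A).
The roots of $\tilde P$ obey Eq.~(\ref{eq:ineq}) and tend to the $\omega_j(k)$ as $\epsilon\to0$, so Eq.~(\ref{eq:main}) is necessary.
Conversely, assume Eq.~(\ref{eq:main}), and for $0<t<1$ replace the roots of $P_0$ by
\begin{equation}
(1-t)\,\omega_j(k)-itk^2/R.
\end{equation}
The coefficients remain holomorphic, the symmetries are kept, and gapless modes remain gapless.
The new roots obey Eq.~(\ref{eq:strict}), because $\im(-ik^2/R)<|\im k|$ for $0<|k|<R$.
Applying (A) with small $t$ gives (B).

To prove (A), we construct a function which is holomorphic near both the tube and the low-energy modes, and which vanishes there only on these modes.
We then approximate it by polynomials in suitable variables.
The polynomial hull $\hat Z$ of a compact set $Z\subset\mathbb C^2$ is the set of points $y$ such that $|F(y)|\le\max_Z|F|$ for all polynomials $F$.
The set $Z$ is called polynomially convex if $\hat Z=Z$.
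We use the following standard theorems.
\begin{itemize}
\item \emph{Oka--Weil theorem}~\cite{Hormander}. A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set.
\item \emph{Additive Cousin problem}~\cite{Hormander}. Such a set has arbitrarily small neighborhoods $W=\{|F_1|<1,\dots,|F_l|<1\}$ with polynomials $F_i$. If $W=W_1\cup W_2$ with $W_i$ open, every holomorphic function on $W_1\cap W_2$ equals $g_1-g_2$ with $g_i$ holomorphic on $W_i$.
\item \emph{Local maximum principle}~\cite{Rossi,Stout}. If $y\in\hat Z$, and $B$ is a closed ball centered at $y$ and disjoint from $Z$, then $y$ belongs to the hull of $\hat Z\cap\partial B$.
\item \emph{{\L}ojasiewicz inequality}~\cite{BM}. Let $F_1,F_2$ be real-analytic near a compact semialgebraic set $E$, and let $F_2$ vanish at all zeros of $F_1$ in $E$. Then $|F_1|\ge\gamma|F_2|^m$ on $E$ for some $\gamma,m>0$.
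\end{itemize}
In the rest of this section we assume Eq.~(\ref{eq:strict}) and, without loss of generality, $N\ge1$.

\subsection{Reduction to a polynomial}\label{sec:reduction}
By continuity of the roots, Eq.~(\ref{eq:strict}) holds for $0<|k|\le r_2$ with some $r_2\in(r,R)$.
Choose $\Omega$ larger than all $|\omega_j(k)|$ in this disk, and put $E=\bar T\cap\{|k|\le r_2,\ |\omega|\le\Omega\}$.
On $E$ the function $P_0$ can vanish only where $k=0$.
The {\L}ojasiewicz inequality gives
\begin{equation}
|P_0|\ge\gamma|k|^m\quad\text{on }E,
\end{equation}
where we may take $m$ to be an integer with $m\ge N$.

Let $P^{(M)}$ be the Taylor truncation of $P_0$ at order $k^M$, with $M\ge m$.
The coefficients of $(P^{(M)}-P_0)/k^m$ tend to zero uniformly on $|k|\le r_2$ as $M\to\infty$.
For large $M$, the roots of $P^{(M)}$ over this disk lie in $|\omega|<\Omega$, and $|P^{(M)}|\ge\gamma|k|^m/2$ on $E$.
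These roots therefore obey Eq.~(\ref{eq:strict}) up to $r_2$.
For $|k|\ge r_2$ they are bounded by $C|k|^M$ with some constant $C$.

Fix such an $M$ and a number $r_1\in(r,r_2)$.
We add a damping term of high order,
\begin{equation}
P_1(\omega,k)=P^{(M)}\bigl(\omega+ir(k/r_1)^{2J},\,k\bigr).
\end{equation}
As $J\to\infty$, the coefficients of $(P_1-P^{(M)})/k^m$ tend to zero uniformly on $|k|\le r$.
For large $J$ we also have $2J>M$, and $r(|k|/r_1)^{2J}>C|k|^M$ for all $|k|\ge r_2$.
The roots of $P_1$ then have the following properties:
\begin{itemize}
\item[(a)] $\im\omega<|\im k|$ for $0<|k|\le r$;
\item[(b)] $\im\omega<0$ for all real $k\ge r$;
\item[(c)] $\omega=-ir(k/r_1)^{2J}(1+o(1))$ as $k\to\infty$ in the complex plane.
\end{itemize}
For $r\le k\le r_2$, property (b) holds because the added term lowers $\im\omega$, which is already negative.
The polynomial $P_1$ has the symmetries of $P_0$.
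We take $M$ and then $J$ so large that the coefficients of $P_1-P_0$ are bounded by $\frac12\epsilon|k/r|^N$ on $|k|\le r$.

The low-energy modes now form the compact set
\begin{equation}
L=\{(\omega,k):P_1(\omega,k)=0,\ |k|\le r\}.
\end{equation}
Increasing $\Lambda$ if necessary, we assume $|\omega|+|k|<\Lambda$ on $L$.

\subsection{Polynomial convexity}\label{sec:convexity}
In the variables $\omega\pm k$, the tube is a product of two half-planes, as is also used in Ref.~\cite{Serantes}.
We fix $\lambda>\Lambda$ and introduce
\begin{equation}
z_\pm=\frac{\omega\pm k-i\lambda}{\omega\pm k+i\lambda}.\label{eq:cayley}
\end{equation}
This maps $\{\omega\pm k\ne-i\lambda\}$ biholomorphically onto $\{z_\pm\neq1\}$, and we identify $L$ with its image.
The closure of the image of $T$ is the bidisk $K=\{|z_+|\le1,\ |z_-|\le1\}$.
The line $k=0$ corresponds to the diagonal $z_+=z_-$.
The closure of the image of $\{k=0,\ \im\omega\ge-\Lambda\}$ is a compact disk $\Delta$ in the diagonal, which contains the diagonal of $K$.
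By (a), $L$ meets $K\cup\Delta$ exactly in its finitely many points with $k=0$, which we call $q_a$.
Their frequencies have $\im\omega\le0$ by continuity.

We now show that
\begin{equation}
Z=K\cup\Delta\cup L
\end{equation}
is polynomially convex.
The method is the usual one for the union of a convex set and a piece of a curve~\cite{Forstneric,Stout}.
What has to be checked is that $Z$ leaves no holes in the curve, and this is the purpose of (b) and (c).

Let $A$ be the closure of the image of the curve $kP_1=0$.
It is an algebraic curve, given by $F_A(z)=0$ with a polynomial $F_A$, and it contains $\Delta\cup L$.
By (c), $\omega+k$ and $\omega-k$ go to infinity together on the curve.
Taking the closure thus adds only the point $(1,1)\in K$.
Let $A_{\rm reg}$ be $A$ without its finitely many singular points.

\medskip
\noindent\emph{Every connected component of $A_{\rm reg}\setminus Z$ is unbounded.}
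This is clear for the diagonal, where only the disk $\Delta$ is removed.
For the remaining part, let $\Sigma$ be the Riemann surface, possibly disconnected, that normalizes the curve $P_1=0$.
Let $\Sigma_0\subset\Sigma$ be the open set where $|k|>r$ and $\im\omega<|\im k|$.
Removing finitely many points does not disconnect a surface.
It is therefore enough to show that each component $Y$ of $\Sigma_0$ contains a pole of $z_+$ or $z_-$.

The functions $k$ and $\omega+k$ are proper holomorphic maps from $\Sigma$ to $\mathbb C$, the latter by (c).
Such a map is open and closed, and it sends each component of the preimage of a domain onto that domain.

Suppose first that the closure of $Y$ contains a point with $|k|=r$.
By (a) and (b), there is a domain $\mathcal O\subset\{|k|>r\}$, containing an annulus $r<|k|<r'$ and the ray $(r,\infty)$, whose preimage lies in $\Sigma_0$.
Then $Y$ contains a component of this preimage, and hence points with arbitrarily large real $k$.
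By (c), $Y$ meets the set $\{\im(\omega+k)<-\Lambda\}$.
This set is disjoint from $L$ and $\bar T$, so it lies in $\Sigma_0$, and $Y$ contains one of its components.
On that component $\omega+k$ takes the value $-i\lambda$, which gives a pole of $z_+$.

Suppose next that the closure of $Y$ has no point with $|k|=r$.
Then all boundary points of $Y$ lie in $\bar T$, where $|z_\pm|\le1$, and $z_\pm\to1$ at infinity.
If $z_\pm$ had no poles in $Y$, the maximum principle would give $|z_\pm|\le1$ on $Y$.
This contradicts $Y\cap\bar T=\emptyset$, and the assertion is proved.

\medskip
\noindent\emph{The hull of $Z$ is $Z$.}
If $y\notin K\cup A$, one of its coordinates, say $y_+$, has modulus larger than one.
The polynomials $F_A(z)(z_+/y_+)^l$ tend to zero uniformly on $Z$ as $l\to\infty$, but they equal $F_A(y)\ne0$ at $y$.
Thus $\hat Z\subset K\cup A$.

Let $y\in\hat Z\cap A_{\rm reg}\setminus Z$.
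Take a closed ball $B$ centered at $y$ and disjoint from $Z$, so small that some linear function $\xi$ is injective on $A\cap B$.
Suppose that points $y_l\in A\setminus\hat Z$ converge to $y$.
The functions $1/(\xi-\xi(y_l))$ are holomorphic near the polynomially convex set $\hat Z\cap B$.
By the Oka--Weil theorem and the local maximum principle, their moduli at $y$ are bounded by their maxima on $\hat Z\cap\partial B$.
This is impossible, because the former diverge and the latter stay bounded.

Hence the part of $\hat Z$ in $A_{\rm reg}\setminus Z$ is relatively open as well as closed.
It is empty, since $\hat Z$ is bounded and all components are unbounded.
Any remaining point of $\hat Z\setminus Z$ would be a singular point of $A$ and thus isolated in $\hat Z$, which the local maximum principle excludes.
Therefore $\hat Z=Z$.

\subsection{Removal of the acausal zeros}\label{sec:gluing}
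The polynomial $P_1$ has zeros in $T$ above the cutoff.
We now construct a function that has the same zeros near $L$ and no other zeros on $Z$.
In the variables (\ref{eq:cayley}), the reality transformation is $z\to\bar z$, and $k\to-k$ exchanges $z_+$ and $z_-$.
We call a function symmetric if $F(\bar z)=\overline{F(z)}$ and, in the isotropic case, $F(z_+,z_-)=F(z_-,z_+)$.
The sets $K$, $\Delta$ and $L$ are invariant under the corresponding finite group.

The function $H=P_1/(\omega+i\lambda)^n$ is symmetric and holomorphic near $L$.
On the diagonal $z_\pm=\zeta$ it equals the polynomial
\begin{equation}
b(\zeta)=\prod_{j=1}^n\Bigl[1-\frac{\omega_j(0)+i\lambda}{2i\lambda}(1-\zeta)\Bigr],
\end{equation}
whose zeros correspond to the $q_a$ and satisfy $|\zeta|\ge1$.
Put $S(z)=b((z_++z_-)/2)$.
On $K$ we have $|z_++z_-|<2$ unless $z_+=z_-$.
Hence $S$ vanishes on $K\cup\Delta$ only at the $q_a$.

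Take open balls $B_a$ centered at the $q_a$, with a common small radius and disjoint closures.
We choose them so that $H$ is holomorphic near $\bar B_a$, $|k|<r$ on $\bar B_a$, and $\bar B_a\cap K=\emptyset$ if $q_a\notin K$.
On $(K\cup\Delta)\cap\bar B_a\setminus\{q_a\}$, both $H$ and $S$ are nonzero, and they agree on $\Delta$.
On this set $H/S$ has a unique continuous logarithm $g$ vanishing on $\Delta$.
This is trivial if $q_a\notin K$.
If $q_a\in K$, it is an extreme point of $K$, so that $K\cap\bar B_a\setminus\{q_a\}$ is convex.
Its diagonal part is convex and nonempty as well.
We take the branch of the logarithm that vanishes on this diagonal part, and extend it by zero to the rest of $\Delta\cap\bar B_a\setminus\{q_a\}$.
By uniqueness, $g$ is symmetric.

Write $Z=Z_1\cup Z_2$ with
\begin{equation}
Z_1=L\cup\Bigl[(K\cup\Delta)\cap\bigcup_a\bar B_a\Bigr],\qquad Z_2=(K\cup\Delta)\setminus\bigcup_aB_a.
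\end{equation}
The intersection $Z_1\cap Z_2=(K\cup\Delta)\cap\bigcup_a\partial B_a$ is compact, so $g$ extends to a symmetric holomorphic logarithm of $H/S$ near it.
Choose invariant open neighborhoods $V_i$ of $Z_i$ so small that $H$ is holomorphic on $V_1$, $S\ne0$ on $V_2$, and $g$ is defined on $V_1\cap V_2$.

By Sec.~\ref{sec:convexity}, $Z$ has a bounded neighborhood $W=\{|F_i|<1\text{ for all }i\}$ contained in $V_1\cup V_2$.
We make the family of polynomials $F_i$ invariant by adjoining their transforms.
Solving the Cousin problem, we write $g=g_1-g_2$ with $g_i$ holomorphic on $W\cap V_i$.
Averaging over the group makes the $g_i$ symmetric.
Then
\begin{equation}
h=\begin{cases}He^{-g_1}&\text{on }W\cap V_1,\\ Se^{-g_2}&\text{on }W\cap V_2\end{cases}\label{eq:h}
\end{equation}
is a well-defined symmetric holomorphic function on $W$.
It is a nonvanishing multiple of $P_1$ near $L$, and its only zeros on $K\cup\Delta$ are the $q_a$.

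\subsection{Construction of the Green function}\label{sec:construction}
A gapless mode touches $K$, so a uniform approximation of $h$ could move a zero into the tube.
We prevent this by matching derivatives at the $q_a$.
The {\L}ojasiewicz inequality is used in a similar way in Ref.~\cite{AMS}.
Let $d(z)$ be the distance from $z$ to the set of the $q_a$.
The inequality, with $F_2=\prod_a|z-q_a|^2$, gives
\begin{equation}
|h|\ge\gamma'd^{\,\mu}\quad\text{on }K\cup\Delta,\label{eq:lower}
\end{equation}
where we may take $\mu$ to be an integer with $\mu\ge nN+1$.

For $\vartheta<1$ close to one, $\Pi=\{|F_i|\le\vartheta\text{ for all }i\}$ is a polynomially convex compact subset of $W$ with $Z$ in its interior.
There are polynomials $p_s$ converging to $h$ uniformly on $\Pi$, and their derivatives at the $q_a$ converge too.
We add interpolating polynomials of fixed degree, which tend to zero, so that $p_s-h$ vanishes to order $\mu$ at each $q_a$.
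Averaging makes $p_s$ symmetric and keeps these properties.
The Cauchy estimates give $(p_s-h)/d^{\,\mu}\to0$ uniformly on $Z$.
By Eq.~(\ref{eq:lower}), for large $s$ the only zeros of $p_s$ on $K\cup\Delta$ are the $q_a$.
In particular, $p_s(1,1)\neq0$.

Let $\ell\ge n$ be at least the degree of $p_s$, and define
\begin{equation}
P(\omega,k)=\bigl[(\omega+i\lambda)^2-k^2\bigr]^\ell\,\frac{p_s(z_+,z_-)}{p_s(1,1)}.\label{eq:P}
\end{equation}
This is a polynomial in $\omega$ and $k$ with the required symmetries.
Its part of highest degree is $(\omega^2-k^2)^\ell$, so it is monic in $\omega$ and the front velocity is one.
It has no zeros in $\bar T$ or in $\{k=0,\ \im\omega\ge-\Lambda\}$ other than the $q_a$, which are not in $T$.

It remains to verify Eq.~(\ref{eq:split}).
On a neighborhood of $L$ independent of $s$, $P$ is a nonvanishing multiple of
\begin{equation}
\Psi_s=(\omega+i\lambda)^ne^{g_1}p_s=P_1+(\omega+i\lambda)^ne^{g_1}(p_s-h),
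\end{equation}
and $\Psi_s\to P_1$ uniformly.
For some $\rho>0$ and $r_3>r$, this neighborhood contains all points with $|k|\le r_3$ for which the distance from $\omega$ to the roots of $P_1(\cdot,k)$ is at most $2\rho$.
Where this distance is at least $\rho/2$, we have $|P_1|\ge(\rho/2)^n$, so that $|\Psi_s-P_1|<|P_1|$ for large $s$.
Let $O_k$ be the union of the disks of radius $\rho$ around these roots.
By Rouch\'e's theorem, $\Psi_s(\cdot,k)$ has exactly $n$ zeros in $O_k$.
Their power sums
\begin{equation}
\sigma_l(k)=\frac1{2\pi i}\oint_{\partial O_k}\omega^l\,\frac{\partial_\omega\Psi_s}{\Psi_s}\,d\omega\label{eq:sigma}
\end{equation}
are holomorphic in $|k|<r_3$, because the contour can locally be held fixed.
As $s\to\infty$, they converge uniformly to the power sums of $P_1$.
We let $\tilde P$ be the monic polynomial with these $n$ zeros, and put $U=P/\tilde P$.
Both are polynomials in $\omega$ with holomorphic coefficients, and both inherit the symmetries.
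Since $U$ has no zeros in $O_k$, it has no root in common with $\tilde P$, and the roots of $U(\omega,0)$ have $\im\omega<-\Lambda$.

Next we show that the matching is exact below order $k^N$.
Let $\mathfrak m$ be the ideal of germs of holomorphic functions vanishing at $q_a$.
The zero of $P_1(\omega,0)$ has order at most $n$, so $\mathfrak m^n$ is contained in the ideal $(P_1,k)$.
Hence $\mathfrak m^{nN}\subset(P_1,k^N)$.
Since $\Psi_s-P_1\in\mathfrak m^{nN+1}$, there are germs $\alpha$ and $\beta$ such that
\begin{equation}
\Psi_s=(1+\alpha)P_1+k^N\beta,\qquad\alpha(q_a)=0.
\end{equation}
In particular, the $q_a$ account for all $n$ zeros at $k=0$.
For small $k$ we may thus shrink the contour in Eq.~(\ref{eq:sigma}) to small fixed circles around them.
The factor $1+\alpha$ has no zeros inside and does not contribute.
The power sums of $\tilde P$ and $P_1$ therefore differ by $O(k^N)$, and so do their coefficients by Newton's identities.
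These differences also tend to zero uniformly on $|k|\le r$.
By the Schwarz lemma, they are bounded by $\frac12\epsilon|k/r|^N$ for large $s$.
We fix such an $s$.

Finally, let $Q$ be a Taylor truncation in $k$ of $UQ_0$.
It has $\deg_\omega Q<\deg_\omega P$, and $Q/P$ has the symmetries of $G_0$.
The partial fractions in Eq.~(\ref{eq:split}) are determined by
\begin{equation}
Q-UQ_0=(\tilde Q-Q_0)\,U+Q_U\tilde P.
\end{equation}
This is a linear system for the coefficients of $\tilde Q-Q_0$ and $Q_U$.
Its determinant is the resultant of $\tilde P$ and $U$, which has no zeros in $|k|\le r$.
The coefficients of $(Q-UQ_0)/k^N$ tend to zero uniformly on this disk as the order of truncation grows.
Hence $\tilde Q-Q_0$ and $Q_U$ obey the required bounds for a sufficiently high order.
This completes the proof of (A).

\section{Derivation of the optimal bounds on transport}\label{sec:bounds}

\subsection{First-order hydrodynamics}
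Statement (B) gives the largest cutoff up to which a truncated theory can be completed.
For the diffusion equation, $\im(-iDk^2)=D[(\im k)^2-(\re k)^2]$, so that Eq.~(\ref{eq:main}) is equivalent to $DR\le1$.

For Navier--Stokes sound, $P_0=\omega^2+i\Gamma k^2\omega-c_s^2k^2$ with $\Gamma>0$ and $0<c_s<1$, the condition is
\begin{equation}
\Gamma R\le1-c_s^2.\label{eq:NS}
\end{equation}
To see this, take a root in $\bar T$ with $k\neq0$, and put $w=(c_s^2-i\Gamma\omega)^{1/2}$ with $\re w>0$.
Then $|w|>c_s$ and $i\Gamma k=\pm(w-c_s^2/w)$, so that
\begin{equation}
\re w\,\Bigl(1-\frac{c_s^2}{|w|^2}\Bigr)=\Gamma|\im k|\le\Gamma\,\im\omega=\re(w^2)-c_s^2\le(\re w)^2\Bigl(1-\frac{c_s^2}{|w|^2}\Bigr).
\end{equation}
Hence $\re w\ge1$ and $\Gamma|k|\ge|w|-c_s^2/|w|\ge1-c_s^2$.
Conversely, real $w>1$ gives a root in $T$ for every value of $\Gamma|k|$ above $1-c_s^2$.
If $c_s<\sqrt2-1$, the disk allowed by Eq.~(\ref{eq:NS}) contains the branch points $k=\pm2c_s/\Gamma$.

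\subsection{Realization of the hydrohedron}\label{sec:hedron}
We now set the radius of the disk to one.
Let $\mathcal F$ be the convex set of functions $f=\sum_{j\ge1}c_jk^j$, holomorphic in $|k|<1$, with $f(-\bar k)=-\overline{f(k)}$ and $\im f\le|\im k|$.
For diffusion we restrict $\mathcal F$ to even functions.
Let $\mathcal H_N$ be the set of the vectors $(c_1,\dots,c_N)$ with $f\in\mathcal F$.
This is what we mean by the hydrohedron; the explicit inequalities of Ref.~\cite{HSSW2} bound it from outside.
A mode of a causal rational Green function solves $P=0$ in its whole disk of convergence, so it belongs to $\mathcal F$ in units of $R_c$.
We show the following converse.

\medskip
\noindent\emph{Every point in the relative interior of $\mathcal H_N$ is attained exactly by a mode of an isotropic causal rational Green function with $R_c>1$. Moreover, the normalized vectors $(R_c^{j-1}c_j)_{j\le N}$ of such modes are dense in $\mathcal H_N$.}

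\medskip
For $f\in\mathcal F$, $0<t<1$ and $-1<v<1$ (with $v=0$ for diffusion), put
\begin{equation}
f_t(k)=f\bigl((1-t)k\bigr)+t\Bigl[vk-\frac i2(1-|v|)k^2\Bigr].\label{eq:ft}
\end{equation}
This function is holomorphic near the closed disk, where it obeys
\begin{equation}
\im f_t\le|\im k|-\frac t2(1-|v|)|k|^2.\label{eq:margin}
\end{equation}
Consider the elements of $\mathcal F$ that are holomorphic near the closed disk and obey Eq.~(\ref{eq:strict}) with $r=1$.
Since $f_t\to f$ as $t\to0$, they give a dense convex subset of $\mathcal H_N$.
In finite dimensions, such a subset contains the relative interior.

For such an element $f$, we apply (A) to $G_0=i/(\omega-f(k))$, with $N+1$ in place of $N$.
This gives a pole $\omega=\tilde f(k)$, holomorphic near the closed disk, with the same $c_1,\dots,c_N$.
If $f$ is not even, we replace $G$ by $G(\omega,k)+G(\omega,-k)$, which is isotropic and causal.
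The pole is not canceled, because near the origin the only poles are $\tilde f(\pm k)$ and both residues tend to $i$.
This proves the first assertion.

For the second, note that $\rho-\im\tilde f\ge0$ on a circle $|k|=\rho<R_c$ and has mean value $\rho$.
Its Fourier coefficients then give $|c_j|R_c^{j-1}\le2$, a weak form of the bounds of Ref.~\cite{HSSW1}.
Take $v=0$.
By Eq.~(\ref{eq:margin}), $f_t-itk^{2J}/4$ obeys Eq.~(\ref{eq:strict}) for every $J\ge1$.
For large $J$, its coefficient of $k^{2J}$ has modulus at least $t/8$.
A completion matching this coefficient has $1<R_c\le(16/t)^{1/(2J-1)}$.
Taking $J\to\infty$ and then $t\to0$ proves the density.

\subsection{Bound on diffusion}
Consider the dispersion relation that formally saturates the first bound in Eq.~(\ref{eq:old})~\cite{HSSW2},
\begin{equation}
f_*(k)=-\frac{4i}\pi\Bigl[\frac{k^2}{1-k^2}+\sum_{j\ge1}\frac{k^{2j}}{4j^2-1}\Bigr]=-\frac{16i}{3\pi}k^2+\cdots.
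\end{equation}
We check that $f_*\in\mathcal F$.
In the upper half-disk, $\im k-\im f_*$ is harmonic, and it is bounded below because $\re[k^2/(1-k^2)]\ge-1/2$.
It is nonnegative on the diameter.
It vanishes on the open semicircle, by the Fourier series
\begin{equation}
|\sin\theta|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos2j\theta}{4j^2-1}.
\end{equation}
For a harmonic function bounded below, the minimum principle allows the two exceptional points $k=\pm1$.
Hence $\im f_*\le\im k$ in the upper half-disk, and evenness covers the lower half.
By Sec.~\ref{sec:hedron},
\begin{equation}
\sup DR_c=\frac{16}{3\pi}\label{eq:supD}
\end{equation}
over isotropic causal rational Green functions.

A density correlator must also obey charge conservation and spectral positivity.
We show that these do not constrain the diffusion pole any further.
Let $P$ be the denominator given by (A) for an even $f$ with $D>0$.
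It has degree $2\ell$, and its only real zero is the origin.
Put $Q_1(\omega)=P(\omega,0)/\omega$ and $u(k)=Ck^2(1+k^2)^m$, and define
\begin{equation}
G_{nn}=1+2\ell\,u(k)-\omega\Phi,\qquad \Phi=\frac{Q_1+u\,\partial_\omega P}{P}.
\end{equation}
This is a causal rational Green function with the same diffusion pole.
It satisfies $G_{nn}(\omega,0)=0$, and $G_{nn}(0,k)\to1$ as $k\to0$.
For real $\omega$ and $k$, we have $|P|^2\,\im\Phi=k^2X_1-uX_2$, where
\begin{equation}
k^2X_1=\im(Q_1\bar P),\qquad X_2=|P|^2\sum_{j=1}^{2\ell}\frac{|\im\omega_j|}{|\omega-\omega_j|^2},
\end{equation}
and the sum runs over the roots of $P$.
Both $X_1$ and $X_2$ are real polynomials of degree at most $4\ell-2$ in $\omega$.
The polynomial $X_2$ is positive away from the origin, and its coefficient of $\omega^{4\ell-2}$ is positive for all real $k$.
Expanding $P$ at the origin gives $X_1(0,0)=-D|Q_1(0)|^2<0$.

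It follows that $\sup_\omega[\max(X_1,0)/X_2]$, with the ratio set to zero at the origin, is a locally bounded semialgebraic function of $k$.
Such a function is polynomially bounded~\cite{Hormander2}.
For large $C$ and $m$ we therefore have $\im\Phi\le0$, that is,
\begin{equation}
\omega\,\im G_{nn}(\omega,k)\ge0
\end{equation}
for all real $(\omega,k)\neq(0,0)$.
Thus Eq.~(\ref{eq:supD}) also holds for conserved correlators with a positive spectral function.

\subsection{Bound on sound attenuation}
We finally prove Eq.~(\ref{eq:sound}).
Put $\delta=1-c_s$, and let $f=c_sk-i\Gamma k^2/2+\cdots$ belong to $\mathcal F$.
For $0<\eta\le1$, define
\begin{equation}
F(k)=(1+\eta)k-f(k),\qquad\Theta(k)=\frac{\overline{F(\bar k)}}{F(k)}=1-\frac{i\Gamma k}{\delta+\eta}+O(k^2).
\end{equation}
In the upper half-disk we have $\im F\ge\eta\,\im k$, so that $\Theta$ is holomorphic there.
On the real diameter $|\Theta|=1$, and its singularities there are removable.
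The subharmonic function $\ln|\Theta|$ is therefore bounded by its Poisson integral in the half-disk of radius $\rho<1$.
We evaluate this at $k=iy$ and keep the first order in $y$, as in Carleman's formula, to obtain
\begin{equation}
\frac{\Gamma}{\delta+\eta}\le\frac2{\pi\rho}\int_0^\pi\ln|\Theta(\rho e^{i\theta})|\,\sin\theta\,d\theta.\label{eq:carleman}
\end{equation}

The denominator of $\Theta$ has modulus at least $\eta\rho\sin\theta$.
For the numerator, $\im f\le1$ gives $|f-2i|\ge1$, and hence $|F|\le4+|f-2i|\le5|f-2i|$.
The function $\ln|f-2i|$ is nonnegative and harmonic, and its integral over the full circle is $2\pi\ln2$.
Since $\int_0^\pi\sin\theta\,\ln\sin\theta\,d\theta=2\ln2-2$, the integral in Eq.~(\ref{eq:carleman}) is at most
\begin{equation}
2\ln\frac5{\eta\rho}+2-2\ln2+2\pi\ln2<2\Bigl(\ln\frac1{\eta\rho}+5\Bigr).
\end{equation}
Taking $\rho\to1$ and restoring the units, we obtain
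\begin{equation}
\Gamma R_c\le\frac4\pi(1-c_s+\eta)\Bigl(\ln\frac1\eta+5\Bigr)\qquad\text{for all }0<\eta\le1.\label{eq:newbound}
\end{equation}
This bound uses only Eq.~(\ref{eq:ineq}) in the disk, so it is not restricted to rational Green functions.
The choice $\eta=\delta/\ln(1/\delta)$ gives the upper bound in Eq.~(\ref{eq:sound}).

For the lower bound, fix $0<\rho<1$, and put $\psi(k)=\mathrm{artanh}(\rho k)$ and $\nu=(4/\pi)\ln(1/\delta)$.
The function
\begin{equation}
f(k)=k-\frac{i\delta}{\nu\rho}\bigl(1-e^{i\nu\psi(k)}\bigr)
\end{equation}
obeys the reality condition, and it has $c_s=1-\delta$ and $\Gamma=\rho\nu\delta$.
If $\im k\ge0$, then $|e^{i\nu\psi}|\le1$ and hence $\im f\le\im k$.
If $\im k<0$, we use $|\im\psi|<\pi/4$ and $|\im\psi|\le\rho|\im k|/(1-\rho^2)$.
Convexity of the exponential and $\delta e^{\pi\nu/4}=1$ give
\begin{equation}
\im(f-k)\le\frac{\delta}{\nu\rho}\bigl(e^{\nu|\im\psi|}-1\bigr)\le\frac{4|\im\psi|}{\pi\nu\rho}\le\frac{4|\im k|}{\pi\nu(1-\rho^2)}.
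\end{equation}
For small $\delta$ this is at most $2|\im k|$, so that $f\in\mathcal F$.

With $v=c_s$, the deformation (\ref{eq:ft}) keeps $c_s$ fixed and changes $\Gamma$ arbitrarily little.
By Sec.~\ref{sec:hedron}, its values of $c_s$ and $\Gamma$ are attained by an isotropic causal rational Green function with $R_c>1$.
The supremum of $\Gamma R_c$ is therefore at least $(4\rho/\pi)\,\delta\ln(1/\delta)$ for small $\delta$.
Since $\rho<1$ is arbitrary, Eq.~(\ref{eq:sound}) follows.

\section{Summary and outlook}\label{sec:summary}
We have shown that an effective theory with cutoff $R$ can be completed, to any accuracy, by a causal and stable theory with finitely many derivatives if and only if its modes obey $\im\omega\le|\im k|$ for complex $|k|<R$.
When the inequality is strict for $k\neq0$, the completion also matches any prescribed order of the derivative expansion exactly.
The requirements at large momentum can thus be met by the added modes, and they put no further restriction on the closure of the allowed low-energy data.

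As a result, theories of finite order are dense in the hydrohedron.
A stronger bound for this class needs further input, such as the nonhydrodynamic spectrum used in Refs.~\cite{G26b,Serantes}.
The constant $16/(3\pi)$ for diffusion is optimal.
For sound, Eq.~(\ref{eq:newbound}) improves on Eq.~(\ref{eq:old}) near the speed of light, and its leading behavior there is optimal.
It also excludes the possibility, mentioned in Ref.~\cite{HSSW2}, that $\Gamma R_c$ stays nonzero as $c_s\to1$.

Our argument proves existence and gives no upper bound on the number of added modes.
This number must grow with $\Lambda$: for a single diffusion mode, Eq.~(1.17) of Ref.~\cite{Serantes} implies that it is at least $D\Lambda$.
The fast decay of the added modes is established only at $k=0$.
At other momenta in the disk they are distinct from the low-energy modes, but they may come close to them.
We have not decided whether nondissipative data always admit a nondissipative completion.
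Nonlinear terms, fluctuations, and the realization of these Green functions in interacting quantum field theories also remain to be studied.

\begin{thebibliography}{99}
\bibitem{MH} Y.~Minami and Y.~Hidaka, arXiv:1401.0006.
\bibitem{HK} R.~E.~Hoult and P.~Kovtun, \emph{Causality and classical dispersion relations}, arXiv:2309.11703.
\bibitem{HSSW1} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, Phys.\ Rev.\ Lett.\ \textbf{130}, 261601 (2023).
\bibitem{HSSW2} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, Nature Phys.\ \textbf{20}, 1948 (2024), arXiv:2305.07703.
\bibitem{G23} L.~Gavassino, Phys.\ Lett.\ B \textbf{840}, 137854 (2023).
\bibitem{GDN} L.~Gavassino, M.~M.~Disconzi and J.~Noronha, \emph{Dispersion relations alone cannot guarantee causality}, arXiv:2307.05987.
\bibitem{Brants} R.~Brants, \emph{Causal UV completions of relativistic hydrodynamics}, arXiv:2605.21377.
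\bibitem{G26a} L.~Gavassino, \emph{How acausal equations emerge from causal dynamics}, arXiv:2604.07031.
\bibitem{Serantes} A.~Serantes, \emph{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.
\bibitem{Knese} G.~Knese, \emph{Determinantal representations of semi-hyperbolic polynomials}, arXiv:1308.6556.
\bibitem{G26b} L.~Gavassino, \emph{The Lorentzian geometry of relaxation}, arXiv:2607.10148.
\bibitem{PS} E.~Pajer and B.~Salehian, \emph{Microcausality bounds on real dispersion relations}, arXiv:2611.38176.
\bibitem{CMM} P.~Creminelli, M.~Mancini and W.~P.~McBlain, \emph{Microcausality bounds on dispersion laws}, arXiv:2611.17407.
\bibitem{Vladimirov} V.~S.~Vladimirov, \emph{Methods of the Theory of Functions of Many Complex Variables} (MIT Press, 1966).
\bibitem{Hormander} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed.\ (North-Holland, 1990), Secs.~2.7 and 5.5.
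\bibitem{Rossi} H.~Rossi, Ann.\ Math.\ \textbf{72}, 1 (1960).
\bibitem{Stout} E.~L.~Stout, \emph{Polynomial Convexity} (Birkh\"auser, 2007).
\bibitem{BM} E.~Bierstone and P.~D.~Milman, Publ.\ Math.\ IH\'ES \textbf{67}, 5 (1988).
\bibitem{Forstneric} F.~Forstneri\v{c}, J.\ Geom.\ Anal.\ \textbf{9}, 93 (1999).
\bibitem{AMS} J.~Agler, J.~E.~McCarthy and M.~Stankus, \emph{Toral algebraic sets and function theory on polydisks}, arXiv:math/0508331.
\bibitem{Hormander2} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II} (Springer, 1983), Appendix~A.
\end{thebibliography}

\end{document}
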